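\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\const}{\mathrm{const}}

\title{\bf A scalar equation for the bifurcation\\
of elastic curves with modulated stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Brazda, Jankowiak, Schmeiser,
and Stefanelli, of the bifurcations from the circle of closed planar elastic curves
with density-dependent stiffness. We eliminate the curve and study a single equation
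for the density. Two families of exact solutions reduce the pitchfork coefficients and
the energies of all branches to a few averages of cosines. No third-order
correction and no computer algebra are needed.
\end{abstract}

\emph{MSC 2020:} 35B32, 35B38, 74G65, 74K10

\tableofcontents

\section{Introduction}

We consider a closed elastic curve $\gamma$ in the plane carrying a density $\rho$,
which determines its stiffness $\beta(\rho)$. Equilibria are the critical points of
\[
E_\mu=\frac12\int_\gamma\big(\beta(\rho)\,\kappa^2+\mu\,\dot\rho^2\big)\dint s
\]
at given length and mass, where $\kappa$ is the curvature and $\mu>0$. This model was
proposed by \textsc{Brazda, Jankowiak, Schmeiser, \& Stefanelli} \cite{BJSS} in order to
study the interaction of \emph{shape and composition} in biological membranes in one
dimension. Their main result \cite[Section 4]{BJSS} describes how equilibria branch off
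the homogeneous circle as $\mu$ varies. It identifies the critical values of $\mu$, the
shape, amplitude, and direction of the pitchforks, and the energy along them. The proof
expands the density, the inclination angle, and three Lagrange multipliers to third
order, imposes solvability conditions, and inserts the outcome into a fourth-order
expansion of the energy. These long computations are reported by their results and were
checked by computer algebra. We are not aware of another proof.

Our argument starts from the fact that, near the circle, the stiffness profile determines
the curve. In two situations it does so explicitly:
\begin{itemize}
\item if the profile has period $2\pi/j$ with $j\ge2$, then the curvature is
\emph{inversely proportional to the stiffness};
\item if the profile is a constant plus a first harmonic, then the curve is
\emph{exactly the circle}.
\end{itemize}
These correspond to the two types of bifurcation found in \cite{BJSS}. In the first, the
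density solves the equation of an anharmonic oscillator. In the second, the curvature
perturbation is so small that a single product contributes to the pitchfork coefficient.
We carry out all computations in full.

The first observation is closely related to a lemma of \textsc{Dall'Acqua, Jankowiak,
Langer, \& Rupp} \cite[Lemma 3.16]{DJLR}. In their study of the gradient flow introduced
in \cite{DLR}, they showed that the multipliers for closedness vanish under rotational
symmetry. Curves with a prescribed nonuniform stiffness have been studied by
\textsc{Katifori, Alben, \& Nelson} \cite{KAN}, who treated weakly nonuniform rings, and
by \textsc{Gross, Pinkall, \& Wahl} \cite{GPW}. As in \cite{BJSS}, we use Fourier modes and
the theorem of \textsc{Crandall \& Rabinowitz} \cite{CR}. Deducing symmetry from
uniqueness is standard in Lyapunov--Schmidt reduction, see \textsc{Golubitsky \&
Schaeffer} \cite{GS}, and the oscillator computation is the classical one for the
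frequency shift, see \textsc{Landau \& Lifshitz} \cite[\S28]{LL}. Of these works, only
\cite{CR} is invoked in the proof.

Section \ref{sec:setting} fixes the notation and the assumptions. In Section
\ref{sec:bif} we state and prove the classification and translate it into the
normalization of \cite{BJSS}. Section \ref{sec:concl} contains a summary.

\section{Mathematical setting}\label{sec:setting}

\subsection{Notation and preliminaries}

Let $\TT=\RR/2\pi\mathbb Z$. We write $\|f\|$ for the maximum norm and
$\av f=\frac1{2\pi}\int_0^{2\pi}f\dint s$ for the mean of $f\in C(\TT)$, and set
$X=\{f\in C(\TT):\av f=0\}$. All remainders are uniform in $s$, and ``$\const$'' stands
for a quantity independent of $s$. The \emph{$j$-th harmonic} of $f$ is its Fourier
component in the span of $\cos js$ and $\sin js$. We denote by $\Pi f$ the function $f$
with its mean and its first harmonic removed, and by $\partial^{-1}f\in X$ the primitive
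of $f-\av f$ with mean zero. The averages we need are
\[
\av{\cos^2js}=\tfrac12,\qquad \av{\cos^3js}=0,\qquad
\av{\cos^2js\,\cos2js}=\tfrac14,\qquad \av{\cos^4js}=\tfrac38 .
\]
We use the following special case of \cite[Theorem 1.7]{CR}.

\begin{theorem}[Crandall--Rabinowitz]\label{thm:CR}
Let $B=\RR e\oplus B'$ be a Banach space, with $e\ne0$ and $B'$ closed. Let $T$ be a
$C^1$ map from a neighborhood of $0\in B$ to $B$ with $T(0)=0$. Assume that
$\mu_*-T'(0)$ annihilates $e$ and maps $B'$ isomorphically onto itself. Then the
solutions of $\mu u=T(u)$ near $(\mu_*,0)$ are the pairs $(\mu,0)$ and the points of a
continuous curve $a\mapsto(\mu(a),ae+v(a))$, where $\mu(0)=\mu_*$, $v(a)\in B'$, and
$v(a)=o(a)$.
\end{theorem}

\subsection{The elastic energy}

As in \cite{BJSS}, length and mass equal $2\pi$ and the rotation index is one. A curve is
described by its curvature $\kappa$, with inclination angle $\theta(s)=\int_0^s\kappa$
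and normal $n=(-\sin\theta,\cos\theta)$. Thus
$E_\mu=\pi\av{\beta(\rho)\kappa^2+\mu\dot\rho^2}$. Throughout, we abbreviate
\[
u=\rho-1,\qquad k=\kappa-1 .
\]
The stiffness $\beta\in C^2(\RR)$ is positive and satisfies
\begin{equation}\label{eq:beta}
\beta(1+t)=1+mt+\tfrac h2t^2+O(t^5)\qquad\text{as }t\to0 .
\end{equation}
As in the computations of \cite{BJSS}, this is read as a Taylor expansion, so that
$\beta'(1+t)=m+ht+O(t^4)$. Remark \ref{rem:rough} shows that this reading affects only
the size of the remainders.

\section{Bifurcation analysis}\label{sec:bif}

\subsection{Euler--Lagrange equations and main result}

An equilibrium consists of periodic functions $\rho,\kappa$ and multipliers
$\lambda=(\lambda_x,\lambda_y)\in\RR^2$, $\lambda_M\in\RR$ with
\begin{align}
&\mu\ddot\rho-\tfrac12\beta'(\rho)\kappa^2=\lambda_M,\qquad \av\rho=1,\label{eq:rho}\\
&\tfrac{d}{ds}\big(\beta(\rho)\kappa\big)=\lambda\cdot n,\qquad \av\kappa=1,\qquad
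\av{e^{i\theta}}=0 .\label{eq:curve}
\end{align}
The \emph{trivial solution} is $\rho=\kappa=1$, $\lambda=0$, $\lambda_M=-m/2$, and has
energy $\pi$. Distance from it is measured in $C(\TT)^2\times\RR^3$. We leave the origin
of $s$ free until Remark \ref{rem:norm}. Define
\[
\mu_1=-\frac h2,\qquad \mu_j=\frac1{j^2}\Big(m^2-\frac h2\Big)\quad(j\ge2),\qquad
Z=-14m^6+36m^4h-18m^2h^2+h^3 .
\]

\begin{theorem}[Classification of the bifurcations]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] For $\mu>0$, the linearization of \eqref{eq:rho}--\eqref{eq:curve} at the
trivial solution is solved precisely by
\[
\rho_1\in\operatorname{span}\{\cos js,\sin js:\mu_j=\mu\},\quad \kappa_1=-m\Pi\rho_1,\quad
\lambda_{x1}\cos s+\lambda_{y1}\sin s=m(\rho_1-\Pi\rho_1),\quad\lambda_{M1}=0 .
\]
No bifurcation occurs at positive values of $\mu$ other than the $\mu_j$.

\item[(ii)] Let $\mu_j>0$ and $\mu_j\ne\mu_\ell$ for all $\ell\ne j$. Up to shifts in
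$s$, the nontrivial solutions near the trivial one with $\mu$ near $\mu_j$ are the points
$a\neq0$ of a continuous branch $a\mapsto(\mu,\rho,\kappa)$. The functions $\rho,\kappa$
are even and $2\pi/j$-periodic. Replacing $a$ by $-a$ shifts them by $\pi/j$ and
preserves $\mu$.

\item[(iii)] Along this branch,
\begin{align*}
\rho&=1+a\cos js+\xi a^2\cos2js+O(a^3),\\
\kappa&=1-ma\,\Pi(\cos js)+\zeta a^2\cos2js+O(a^3),\\
\mu&=\mu_j-qa^2/j^2+O(a^3),
\end{align*}
with the coefficients
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{l|ccc}
&\xi&\zeta&q\\\hline
\text{Case 1 }(j\ge2)&\dfrac{m(h-m^2)}{2(2m^2-h)}&\dfrac{6m^4-6m^2h+h^2}{4(2m^2-h)}
&\dfrac{Z}{8(2m^2-h)}\\
\text{Case 2 }(j=1)&\dfrac{-mh}{2(2m^2+3h)}&\dfrac{-3h^2}{4(2m^2+3h)}
&\dfrac{-3h^3}{8(2m^2+3h)}
\end{array}
\]

\item[(iv)] In both cases, $E_\mu=\pi-\frac\pi4qa^4+O(a^5)$.
\end{enumerate}
\end{theorem}

The denominators do not vanish, since $2m^2-h=2j^2\mu_j$ in Case 1 and
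$2m^2+3h=8(\mu_2-\mu_1)$ in Case 2. For $q>0$ the branch is a \emph{supercritical}
pitchfork ($\mu<\mu_j$) with less energy than the circle. For $q<0$ it is a
\emph{subcritical} pitchfork with more energy. In Case 1, $q$ has the sign of $Z$ for
every $j$. It is positive exactly when $z_1m^2<h<z_2m^2$, where $z_1\approx0.52$ and
$z_2\approx1.71$ are the roots of $z^3-18z^2+36z-14$ below $2$. In Case 2 we have $h<0$,
so $q$ has the sign of $2m^2+3h$.

\subsection{Elimination of the curve}

We first solve \eqref{eq:curve} for a prescribed stiffness profile.

\begin{lemma}[The stiffness determines the curve]\label{lem:curve}
For small $b\in C(\TT)$, problem \eqref{eq:curve} with $1+b$ in place of $\beta(\rho)$ has
a unique small solution $(k,\lambda)\in X\times\RR^2$, which depends smoothly on $b$. The
map $K\colon b\mapsto k$ commutes with shifts and with the reflection $s\mapsto-s$.
Moreover:
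\begin{enumerate}
\item[(a)] If $b$ has period $2\pi/j$ with $j\ge2$, then $\lambda=0$ and
$\kappa=c/(1+b)$, where $1/c=\av{1/(1+b)}$.
\item[(b)] For all small $b$, we have $k=-\Pi b+O(\|b\|\,\|\Pi b\|)$ and
$\av{ke^{is}}=O(\|k\|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After one integration, the problem asks for the zeros of the smooth map
\[
(b,k,\lambda)\mapsto\big((1+b)\kappa-\av{(1+b)\kappa}-\lambda\cdot\partial^{-1}n,\
\av{e^{i\theta}}\big)\in X\times\mathbb C .
\]
Expanding the exponential and integrating by parts gives
\begin{equation}\label{eq:closed}
\av{e^{i\theta}}=\av{i(\theta-s)e^{is}}+O(\|k\|^2)=-\av{ke^{is}}+O(\|k\|^2).
\end{equation}
The derivative of the map at the origin is therefore
\begin{equation}\label{eq:lin}
(b,k,\lambda)\mapsto\big(b-\av b+k-\lambda_x\cos s-\lambda_y\sin s,\ -\av{ke^{is}}\big).
\end{equation}
This is invertible in $(k,\lambda)$: the second component determines the first harmonic
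of $k$, and the first component then determines $\Pi k$ and $\lambda$. The implicit
function theorem provides the solution, with $K'(0)=-\Pi$. Shifting or reflecting $b$ and
$k$ gives a solution again, with $\lambda$ rotated or reflected. By uniqueness, $K$
commutes with these operations.

(a) The stated $\kappa$ has mean one and satisfies $\theta(s+2\pi/j)=\theta(s)+2\pi/j$.
Hence $\av{e^{i\theta}}=e^{2\pi i/j}\av{e^{i\theta}}$, so the curve closes. As
$(1+b)\kappa$ is constant, it is the solution, with $\lambda=0$.

(b) If $\Pi b=0$, then $\dot b=\lambda\cdot(-\sin s,\cos s)$ for some small $\lambda$, so
the circle is the solution. Thus $K(b-\Pi b)=0$ for every small $b$. On the segment from
$b-\Pi b$ to $b$ we have $K'=-\Pi+O(\|b\|)$, which gives the first estimate. The second
follows from \eqref{eq:closed}.
\end{proof}

The multiplier $\lambda_M$ only balances the mean in \eqref{eq:rho}. Near the trivial
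solution, the whole system is therefore equivalent to the \emph{scalar equation}
\begin{equation}\label{eq:scalar}
\mu u=T(u):=\tfrac12\,\partial^{-2}\big(\beta'(1+u)\,\kappa^2\big),\qquad u\in X,
\qquad\text{where }\kappa=1+K\big(\beta(1+u)-1\big).
\end{equation}
The map $T$ is $C^1$, vanishes at $0$, and commutes with shifts and reflection.

\subsection{Linearization and existence of the branches}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
Since $K'(0)=-\Pi$, we have
\[
L:=T'(0)=\partial^{-2}\big(\tfrac h2-m^2\Pi\big).
\]
This operator is compact on $X$ and multiplies the $j$-th harmonic by $\mu_j$. The
linearization of \eqref{eq:curve} says that \eqref{eq:lin} vanishes with $b=m\rho_1$,
which gives $\kappa_1,\lambda_{x1},\lambda_{y1}$. The linearization of \eqref{eq:rho}
then reads $\lambda_{M1}=0$ and $\mu\rho_1=L\rho_1$. If $\mu>0$ is none of the $\mu_j$,
then $\mu-L$ is invertible by the Fredholm alternative, and the implicit function theorem
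excludes bifurcation. This proves (i).

For (ii), let $Y\subset X$ consist of the functions with vanishing $j$-th harmonic. Again
by the Fredholm alternative, $\mu_j-L$ is an isomorphism of $Y$, so
\begin{equation}\label{eq:inv}
\|v\|\le C\|(\mu-L)v\|\qquad\text{for }v\in Y\text{ and }\mu\text{ near }\mu_j .
\end{equation}
Consequently, \emph{two small solutions $u,\tilde u$ with the same $\mu$ and the same
$j$-th harmonic coincide}. Indeed, $d=u-\tilde u$ lies in $Y$, and
$(\mu-L)d=T(u)-T(\tilde u)-Ld$ has norm at most $\|d\|/(2C)$ by continuity of $T'$.

Shift any small solution so that its $j$-th harmonic is $a\cos js$. It then coincides
with its reflection and with its shift by $2\pi/j$. Hence it suffices to apply Theorem
\ref{thm:CR} to the even functions in $X$, with $e=\cos js$ and $B'$ the even functions
in $Y$. We obtain the branch
\[
u=a\cos js+v,\qquad v\in Y,\qquad v=o(a).
\]
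A shift by $\pi/j$ produces an even solution with the same $\mu$ and amplitude $-a$,
which must be the point $-a$ of the branch. The curvature inherits these symmetries
through $K$.
\end{proof}

\subsection{Expansion along the branches}

Separating the linear part, we write \eqref{eq:scalar} on the branch as
\begin{equation}\label{eq:R}
(\mu-\mu_j)\,a\cos js+(\mu-L)v=\partial^{-2}R,\qquad
R:=\tfrac12\beta'(\rho)\kappa^2-\tfrac m2-\tfrac h2u+m^2\Pi u=O(a^2).
\end{equation}

\begin{lemma}[Two harmonics suffice]\label{lem:two}
We have $v=O(a^2)$ in $C^2(\TT)$ and
\begin{equation}\label{eq:mu}
j^2(\mu_j-\mu)\,a=2\av{R\cos js}.
\end{equation}
If $R=\const+\eta a^2\cos2js+O(a^3)$ for some $\eta\in\RR$, then
\[
v=\xi a^2\cos2js+O(a^3)\qquad\text{with}\qquad\xi=\frac{\eta}{4j^2(\mu_{2j}-\mu_j)} .
\]
\end{lemma}

\begin{proof}
The $j$-th harmonic of \eqref{eq:R} gives \eqref{eq:mu}, whence $\mu-\mu_j=O(a)$. The
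component in $Y$ gives $v=O(a^2)$ by \eqref{eq:inv}, and differentiating it twice gives
$\ddot v=O(a^2)$. Under the assumption on $R$, this component becomes
$(\mu_j-L)v=-\frac{\eta}{4j^2}a^2\cos2js+O(a^3)$. It remains to invert $\mu_j-L$ on $Y$.
\end{proof}

We now prove Theorem \ref{thm:main} (iii), using one part of Lemma \ref{lem:curve} for
each case.

\subsubsection*{Case 1 bifurcations}

Introduce the \emph{compliance}
$w(t)=1/\beta(1+t)=1-mt+w_2t^2+w_3t^3+w_4t^4+O(t^5)$, where
\[
w_2=m^2-\tfrac h2,\qquad w_3=mh-m^3,\qquad w_4=m^4-\tfrac32m^2h+\tfrac14h^2 .
\]
This expansion may be differentiated, because $w'(t)=-\beta'(1+t)w(t)^2$. Since $u$ has
period $2\pi/j$, we have $\Pi u=u$, and Lemma \ref{lem:curve}(a) gives
\begin{equation}\label{eq:c}
\kappa=c\,w(u),\qquad \frac1c=\av{w(u)}=:1+\delta,\qquad \delta=\tfrac12w_2a^2+O(a^3).
\end{equation}
Thus $\beta'(\rho)\kappa^2=-c^2w'(u)$ with $c^2=1-w_2a^2+O(a^3)$, and
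\[
R=\const-\tfrac12c^2w'(u)+w_2u=\const+w_2^2a^2u-\tfrac32w_3u^2-2w_4u^3+O(a^4).
\]
Lemma \ref{lem:two} applies with $\eta=-\frac34w_3$ and $4j^2(\mu_{2j}-\mu_j)=-3w_2$.
Together with $\kappa=c\,w(u)$, it yields the expansions of $\rho$ and $\kappa$ with
\[
\xi=\frac{w_3}{4w_2},\qquad \zeta=\frac{w_2}2-m\xi ,
\]
which are the values in the table. Next, $2\av{u^2\cos js}=\xi a^3+O(a^4)$ and
$2\av{u^3\cos js}=\frac34a^3+O(a^4)$. Hence \eqref{eq:mu} gives the expansion of $\mu$
with
\begin{equation}\label{eq:q1}
q=w_2^2-\tfrac32w_3\xi-\tfrac32w_4=\frac{16w_2^3-6w_3^2-24w_2w_4}{16w_2}.
\end{equation}
The denominator is $8(2m^2-h)$, and the numerator is
\[
(16m^6-24m^4h+12m^2h^2-2h^3)-(6m^6-12m^4h+6m^2h^2)-(24m^6-48m^4h+24m^2h^2-3h^3)=Z .
\]

\subsubsection*{Case 2 bifurcations}

Now $\Pi u=v$. The profile $b=\beta(\rho)-1$ is $O(a)$, while
$\Pi b=mv+\frac h4a^2\cos2s+O(a^3)$ is $O(a^2)$. Lemma \ref{lem:curve}(b) therefore gives
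\begin{equation}\label{eq:k}
k=O(a^2),\qquad k+mv=-\tfrac h4a^2\cos2s+O(a^3),\qquad \av{k\cos s}=O(a^4).
\end{equation}
In particular $\beta'(\rho)\kappa^2=(m+hu)(1+2k)+O(a^4)$, so that
\[
R=m(k+mv)+huk+O(a^4).
\]
Lemma \ref{lem:two} applies with $\eta=-mh/4$ and $4(\mu_2-\mu_1)=(2m^2+3h)/2$. Together
with \eqref{eq:k}, it yields the expansions of $\rho$ and $\kappa$ with
\[
\xi=-\frac{mh}{2(2m^2+3h)},\qquad \zeta=-m\xi-\frac h4=-\frac{3h^2}{4(2m^2+3h)} .
\]
Since $\av{v\cos s}=0$ and $\av{k\cos s}=O(a^4)$, only the product $huk$ matters in
\eqref{eq:mu}, and $2\av{R\cos s}=\frac12h\zeta a^3+O(a^4)$. Hence
\begin{equation}\label{eq:q2}
q=\tfrac12h\zeta=-\frac{3h^3}{8(2m^2+3h)} ,
\end{equation}
which completes the proof of (iii).\qed

\subsection{Energy}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
Testing \eqref{eq:rho} with $u$ gives
$\mu\av{\dot\rho^2}=-\frac12\av{u\beta'(\rho)\kappa^2}$, so every solution satisfies
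\begin{equation}\label{eq:E}
E_\mu/\pi=\big\langle\big(\beta(\rho)-\tfrac12u\beta'(\rho)\big)\kappa^2\big\rangle .
\end{equation}
In Case 1 the right-hand side is $c^2\av{w+\frac12uw'}$, with $w$ and $w'$ evaluated at
$u$. By \eqref{eq:c}, $c^{-2}=2\av w-1+\delta^2$. Therefore
\begin{align*}
E_\mu/\pi-1&=c^2\big(\av{1-w+\tfrac12uw'}-\delta^2\big)
=c^2\big(\tfrac12w_3\av{u^3}+w_4\av{u^4}-\delta^2\big)+O(a^5)\\
&=\big(\tfrac38w_3\xi+\tfrac38w_4-\tfrac14w_2^2\big)a^4+O(a^5).
\end{align*}
In Case 2 the right-hand side of \eqref{eq:E} is $\av{(1+\frac m2u)(1+k)^2}+O(a^5)$. Using
$\av u=\av k=0$ and \eqref{eq:k}, we find
\[
E_\mu/\pi-1=\av{k(k+mv)}+O(a^5)=-\tfrac18h\zeta a^4+O(a^5).
\]
By \eqref{eq:q1} and \eqref{eq:q2}, the coefficient of $a^4$ is $-q/4$ in both cases.
\end{proof}

The theorem is proved. The following remarks relate it to the formulation in \cite{BJSS}.

\begin{remark}[Normalization]\label{rem:norm}
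In \cite{BJSS} the branches are parametrized by $\mu=\mu_j-\sigma A^2$ with
$\sigma=\pm1$. For $q\ne0$, Theorem \ref{thm:main} gives
\[
\sigma=\operatorname{sign}q,\qquad a=a_1A+O(A^2),\qquad a_1^2=\frac{j^2\sigma}q,\qquad
E_\mu=\pi-\frac{\pi j^4}{4q}A^4+O(A^5).
\]
These are the amplitudes and energies of \cite[Lemmas 4.6, 4.8, 4.9]{BJSS}, where $a_1$
is called $b_1$ in Case 2.

The origin of $s$ is fixed there by $\rho(0)=1$. Since $u/a\to\cos js$ in $C^1$, the
function $u$ has exactly two zeros $\pm s_0$ per period, with
$js_0=-\frac\pi2+\xi a+O(a^2)$. Moving the origin to $s_0$ gives
\begin{align*}
\rho&=1+a\sin js+\xi a^2(\cos js-\cos2js)+O(a^3),\\
\kappa&=1-m\Pi(a\sin js+\xi a^2\cos js)-\zeta a^2\cos2js+O(a^3),
\end{align*}
and the other zero corresponds to $-a$. The multipliers follow from the mean of
\eqref{eq:rho} and the first harmonic of \eqref{eq:curve}. Up to $O(a^3)$, they are
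$\lambda=0$, $\lambda_M=-\frac m2-\frac14m(m^2-2h)a^2$ in Case 1, and
$\lambda=(m\xi a^2,ma)$, $\lambda_M=-\frac m2$ in Case 2.

This recovers \cite[Proposition 4.1, Lemmas 4.5, 4.7]{BJSS}, with two small corrections
to the arXiv text that do not affect the classification. In Case 1, the second-order
angle $\theta_2$ should contain the further term $-(m\xi a_1^2/j)\sin js$. At a double
critical value $\mu_1=\mu_j$ (Case 3, treated only at the linear level both there and
here), the kernel under the condition $\rho_1(0)=0$ also contains $\cos js-\cos s$ and
has dimension three.
\end{remark}

\begin{remark}[Regularity of the stiffness]\label{rem:rough}
Suppose only that $\beta\in C^2$ and that the remainder $r(t)$ in \eqref{eq:beta} is
$O(t^5)$, with no assumption on $r'$. Then Theorem \ref{thm:main} holds with remainders
$o(a^2)$ in (iii) and $o(a^4)$ in (iv).

Indeed, Taylor's formula with step $|t|^{5/2}$ gives $r'(t)=O(|t|^{5/2})$. The only new
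terms are $\frac12r'(u)\kappa^2$ in $R$ and $-\frac12\av{ur'(u)\kappa^2}$ in \eqref{eq:E}.
Thus $v=\xi a^2\cos2js+O(|a|^{5/2})$, and it suffices to show that
$\av{r'(u)\cos js}=o(a^3)$. The set where $|\sin js|\le\varepsilon:=|a|^{3/4}$ contributes
$O(\varepsilon|a|^{5/2})$. On its complement, $|\dot u|\ge\frac12|a\sin js|$ and
$\ddot u=O(a)$. There we write the integrand as $(\cos js/\dot u)\frac d{ds}r(u)$ and
integrate by parts, obtaining $O(a^4/\varepsilon)$. Both contributions are
$O(|a|^{13/4})$.
\end{remark}

\section{Conclusion}\label{sec:concl}

Near the homogeneous circle, the equilibrium system reduces to the eigenvalue problem
\eqref{eq:scalar} for the density. Symmetry accounts for all small solutions at a simple
critical value, and two harmonics determine the direction and the energy of the branch.
The sextic $Z$ of \cite{BJSS} turns out to be the combination \eqref{eq:q1} of Taylor
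coefficients of the compliance $1/\beta$. The derivation of \eqref{eq:q1} does not use
the particular values of $w_3$ and $w_4$, so this formula also covers $C^5$ stiffnesses
with nonzero third- and fourth-order coefficients.

\end{document}
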